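\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\SS}{{\mathbb S}}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Morse theory on graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin and Zara proved that the equivariant cohomology ring $H(\Gamma)$ of an acyclic one-skeleton has a Morse-theoretic basis if and only if the same holds for its two-dimensional slices. We give a necessary and sufficient condition for $H(\Gamma)$ to be free which assumes neither acyclicity nor regularity: an inequality comparing one planar projection of $\Gamma$ with the slices must be an equality. This yields the form their theorem takes for an arbitrary orientation. The projection cannot be omitted: we construct a one-skeleton with a unique source, all of whose slices have moment maps and Morse-theoretic bases, whose cohomology is not free. For acyclic graphs we extend the theorem to integral cohomology and $K$-theory.
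\end{abstract}

\maketitle

\section{Introduction}

We start with some vocabulary. Let $\fg$ be a real vector space of dimension $n\ge2$, and let $S=\SS(\fg^*)$, with linear forms in degree one. A \emph{labelled graph} is a finite loopless graph $\Gamma$, with vertex set $V$, in which each oriented edge $e$, running from $i(e)$ to $t(e)$, carries a non-zero label $\alpha_e\in\fg^*$. We require:
\begin{enumerate}[{A}1.]
\item The labels of the edges issuing from a vertex are pairwise independent.
\item Reversing an edge changes the sign of its label.
\end{enumerate}
It is a \emph{one-skeleton} in the sense of \cite{GZ3} if it is regular and also satisfies:
\begin{enumerate}
\item[A3.] For each $e$, the labels at $i(e)$ and at $t(e)$ agree modulo $\alpha_e$, as multisets.
\end{enumerate}
The \emph{cohomology ring}, introduced in \cite{GKM}, is the graded $S$-module
$$H(\Gamma)=\{f:V\to S\;;\; f(t(e))\equiv f(i(e)) \bmod \alpha_e \text{ for all } e\}.$$

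Given an orientation of $\Gamma$, let $D(q)$ be the set of directed edges ending at $q$. The \emph{index} of $q$ is $\sigma_q=|D(q)|$, and $b_k$ is the number of vertices of index $k$. We call the oriented graph \emph{perfect} if $H(\Gamma)$ is free, with $b_k$ basis elements in degree $k$. The basic orientations are those defined by $\alpha_e(\xi)>0$, where $\xi\in\fg$ is \emph{polarizing}, that is, annihilated by no label. We denote them by $o_\xi$.

Guillemin and Zara \cite{GZ3} asked when $H(\Gamma)$ is free, in which degrees it is generated, and what the generators are. Their answer concerns the \emph{slices} of $\Gamma$. For a plane $\fh^*\subset\fg^*$, keep only the edges with labels in $\fh^*$. A slice is a component of such a subgraph having at least two edges, regarded as a labelled graph over $\fh^*$. They proved that if $\Gamma$ is a one-skeleton and $o_\xi$ is acyclic, then $\Gamma$ is perfect if and only if all of its slices are. The 3-independent case is in \cite{GZ2}. McDaniel \cite{Mc} later allowed positive scaling factors in A3, but kept regularity and acyclicity.

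These results give no criterion when the orientation has cycles, and they do not decide freeness when a slice is imperfect. Freeness is automatic in the \emph{planar} case $n=2$ \cite{Lu,GKZ1,St}. It can fail for $n\ge3$, where it is, for instance, a hypothesis in the Poincar\'e duality theorem of \cite{GKZ2}.

Our main result reduces freeness to planar graphs with no hypothesis on $\Gamma$. If $P$ is planar and $H(P)$ has a basis in degrees $d_1,d_2,\dots$, set
$$\kappa(P)=\sum_j\binom{d_j}{2}.$$
A \emph{shadow} $\pi\Gamma$ is the planar graph obtained by applying to the labels a surjection $\pi:\fg^*\to\RR^2$ which keeps them non-zero and preserves A1. A generic $\pi$ will do.

\begin{theorem*}
For every labelled graph and every shadow of it,
$$\kappa(\pi\Gamma)\ \ge\ \sum_{\text{slices }F}\kappa(F),$$
with equality if and only if $H(\Gamma)$ is free.
\end{theorem*}

It follows that, for an arbitrary orientation, $\Gamma$ is perfect as soon as its slices and one shadow are. In the acyclic case the condition on the shadow is redundant. In general it is not.

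\begin{example*}
Let $V$ be the set of the six cyclic orderings of $\{1,2,3,4\}$. Join $(abcd)$ to $(bacd)$ by an edge labelled $\epsilon_a-\epsilon_b$. This is a 4-valent one-skeleton with $n=3$; A3 holds because the transposition $(ab)$ carries the labels at one end of this edge to those at the other. The slices are four hexagons and three squares. For every polarizing $\xi$ each slice has one source and one sink, so it is perfect with $\kappa=1$ (Lemma~\ref{lem:low}). A shadow is connected and has twelve edges. By Lemma~\ref{lem:planar} its basis has one element of degree zero, and five others whose degrees add up to $12$. Since $\binom d2\ge 2d-3$, we get $\kappa(\pi\Gamma)\ge9>7$, and $H(\Gamma)$ is not free. (This graph comes from the permutohedral tiling of the 3-torus; compare \cite{Ay}.)
\end{example*}

This example has no source, since the labels at each vertex add up to zero. One would like the theorem of Guillemin and Zara to hold with acyclicity replaced by the necessary condition that a connected graph have $b_0=1$, at least when the slices are as well behaved as possible. We prove that even this is false (Theorem~\ref{th:counter}).

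The form of our criterion was suggested by the splitting criteria of Elencwajg and Forster for vector bundles \cite{EF} and of Yoshinaga and Abe for arrangements \cite{Yo,AY}. The algebra behind it is the classical multiplicity test for Cohen--Macaulay modules. Homological reformulations of freeness are familiar in spline theory \cite{SS,St,Sp}. Extending classes one vertex at a time, and testing on planar subgraphs, are ideas that also appear in \cite{BM}.

The paper is arranged as follows. Section~\ref{sec:main} states the results precisely. Section~\ref{sec:coker} proves the freeness criterion, and Section~\ref{sec:cross} treats acyclic graphs. Section~\ref{sec:planar} gives an explicit test in the planar case, and Section~\ref{sec:counter} contains the counterexample. The commutative algebra we use is in \cite[Chapters 1--2]{BH}.

\section{The Main Results}\label{sec:main}

\begin{theorem}\label{th:free}
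Let $\Gamma$ be a labelled graph and $\pi\Gamma$ a shadow. Then $\kappa(\pi\Gamma)\ge\sum_F\kappa(F)$, the sum being over the slices. Equality holds if and only if $H(\Gamma)$ is free. In that case $H(\Gamma)$ and $H(\pi\Gamma)$ have bases in the same degrees.
\end{theorem}

Suppose that $\Gamma$ has an acyclic orientation. The \emph{flow-up} of $p$ is the set of vertices reachable from $p$ by directed paths. A \emph{generating family} consists of classes $\tau_p\in H(\Gamma)$, $p\in V$, such that $\tau_p$ is supported on the flow-up of $p$ and $\tau_p(p)=\prod_{e\in D(p)}\alpha_e$. Passing to homogeneous components, we may take $\tau_p$ to have degree $\sigma_p$. Slices and shadows always inherit the orientation of $\Gamma$.

\begin{theorem}\label{th:morse}
Let $\Gamma$ be a labelled graph with any orientation, and $\pi\Gamma$ a shadow.
\begin{enumerate}[(a)]
\item If all slices are perfect, then $\Gamma$ is perfect if and only if $\pi\Gamma$ is.
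\item If all slices are acyclic, then $\Gamma$ is perfect if and only if $\pi\Gamma$ is perfect and every slice has a generating family.
\item If $\Gamma$ is acyclic, the following are equivalent: $\Gamma$ is perfect; $\Gamma$ has a generating family; every slice has a generating family.
\end{enumerate}
\end{theorem}

For one-skeleta oriented by $o_\xi$, part (c) is the theorem of \cite{GZ3,Mc}. Here neither regularity nor any form of A3 is needed.

The definitions of $H(\Gamma)$ and of a generating family make sense for labels $a_e$ in any commutative ring $R$, and part (c) has the following extension.

\begin{theorem}\label{th:ring}
Let $R$ be a Cohen--Macaulay unique factorization domain. Let $\Gamma$ be a finite acyclic directed graph with labels $a_e\in R-\{0\}$, pairwise coprime on each $D(q)$. Call a prime \emph{critical} if it has height two and contains two of the labels of some $D(q)$. Then $\Gamma$ has a generating family over $R$ if and only if, for each critical prime $\fp$, the subgraph of edges with $a_e\in\fp$ has one over $R_\fp$.
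\end{theorem}

Corollary~\ref{cor:integral} applies this to integral cohomology and $K$-theory.

A \emph{moment map} is a map $\mu:V\to\fg^*$ whose increment $\mu(t(e))-\mu(i(e))$ along each edge is a positive multiple of $\alpha_e$. If there is one, every $o_\xi$ is acyclic.

\begin{theorem}\label{th:counter}
For each $n\ge3$ there is a connected $(n+2)$-valent one-skeleton $\Gamma$ such that:
\begin{enumerate}[(a)]
\item $\Gamma$ has exactly one source and one sink for every polarizing $\xi$;
\item every slice has a moment map, and has a generating family for every polarizing $\xi$;
\item $H(\Gamma)$ is not free.
\end{enumerate}
\end{theorem}

\section{The cokernel}\label{sec:coker}

Choose a direction for each edge, and let $E$ be the resulting set of edges. Then $H(\Gamma)$ is the kernel of
$$\partial:S^V\to\bigoplus_{e\in E}S/(\alpha_e),\qquad (\partial f)(e)=f(t(e))-f(i(e)).$$
Let $C(\Gamma)$ be its cokernel. The map $(f,g)\mapsto(f(t(e))-f(i(e))-\alpha_eg_e)_e$ gives an exact sequence
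\begin{equation}\label{eq:res}
0\to H(\Gamma)\to S^V\oplus S(-1)^E\to S^E\to C(\Gamma)\to0 .
\end{equation}
Hence $H(\Gamma)$ is free if and only if $C(\Gamma)$ has projective dimension at most two.

Let $\fp$ be a prime of $S$. After localizing at $\fp$, the edges with $\alpha_e\notin\fp$ can be discarded. If no two of the remaining edges meet, $\partial$ becomes surjective. Therefore
\begin{equation}\label{eq:supp}
C(\Gamma)_\fp\ne0\ \Longrightarrow\ \fp\supset\fh^*S\ \text{ for the plane $\fh^*$ of some slice.}
\end{equation}

\begin{lemma}\label{lem:planar}
If $P$ is planar, then $H(P)$ is free of rank $|V|$, the degrees $d_j$ of a basis add up to $|E|$, and $\dim_\RR C(P)=\kappa(P)$.
\end{lemma}

\begin{proof}
Freeness follows from \eqref{eq:res} and Hilbert's syzygy theorem. In degree $k\ge0$,
$$\dim C^k(P)=|E|-(k+1)|V|+\sum_j\max(0,k+1-d_j).$$
By \eqref{eq:supp} this vanishes for large $k$. So there are $|V|$ basis elements, and $\sum d_j=|E|$. The formula now reads $\dim C^k(P)=\sum_j\max(0,d_j-k-1)$, and we sum over $k$.
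\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
Let $C=C(\Gamma)$ and $A=\SS(\ker\pi)\subset S$. Thus $A$ is a polynomial ring in $n-2$ variables. Since $C/(\ker\pi)C=C(\pi\Gamma)$, Lemma~\ref{lem:planar} and Nakayama's lemma show that $C$ is a finite $A$-module whose minimal number of generators is $\kappa(\pi\Gamma)$.

We compute the rank of $C$ over $A$. Let $\fh^*$ be the plane of a slice, and let $\fp=\fh^*S$. The plane is spanned by two labels at one vertex, so $\pi$ is injective on it, and $A\to S/\fp$ is an isomorphism. Moreover
$$C_\fp=\bigoplus_{F\text{ in }\fh^*}C(F)\otimes_{\SS(\fh^*)}S_\fp ,$$
which has length $\sum_{F\text{ in }\fh^*}\kappa(F)$. Filter $C$ so that the quotients have the form $S/\mathfrak q$, with $\mathfrak q$ prime. By \eqref{eq:supp} each $\mathfrak q$ contains one of the primes $\fp$. The quotient has $A$-rank one if $\mathfrak q=\fp$, and zero if the inclusion is strict. Each $\fp$ is minimal in the support, so it occurs as many times as the length of $C_\fp$. Hence $C$ has rank $\sum_F\kappa(F)$.

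The number of generators is at least the rank, with equality exactly when $C$ is free over $A$. By the Auslander--Buchsbaum formula for $A$, this means that $C$ is zero or has depth at least $n-2$. By the same formula for $S$, it means that $C$ has projective dimension at most two, that is, that $H(\Gamma)$ is free.

In that case \eqref{eq:res} is a free resolution of $C$, and $\operatorname{Tor}^S_j(C,S/(\ker\pi))=0$ for $j>0$. So \eqref{eq:res} stays exact modulo $\ker\pi$, and $H(\Gamma)/(\ker\pi)H(\Gamma)\simeq H(\pi\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:socle}
If a non-zero element of $C(\Gamma)$ is annihilated by three independent linear forms, then $H(\Gamma)$ is not free.
\end{corollary}

\begin{proof}
The span of the three forms meets $\ker\pi$, so $C(\Gamma)$ has $A$-torsion.
\end{proof}

Define the \emph{defect} of an oriented planar graph by
$$\delta(P)=\sum_q\binom{\sigma_q}2-\kappa(P).$$
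It vanishes if $P$ is perfect. Two directed edges ending at the same vertex lie in exactly one slice. Therefore $\sum_q\binom{\sigma_q}{2}$ is additive over the slices, and Theorem~\ref{th:free} becomes
\begin{equation}\label{eq:defect}
\delta(\pi\Gamma)\le\sum_F\delta(F),\quad\text{with equality if and only if $H(\Gamma)$ is free.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:morse}(a)]
If $\Gamma$ is perfect, so is $\pi\Gamma$, by the last assertion of Theorem~\ref{th:free}. If $\pi\Gamma$ and the slices are perfect, both sides of \eqref{eq:defect} vanish. Then $H(\Gamma)$ is free, with the same degrees as $H(\pi\Gamma)$.
\end{proof}

\section{Crossing a vertex}\label{sec:cross}

Let $R$ and $\Gamma$ be as in Theorem~\ref{th:ring}. Fix a total order on $V$ which increases along directed edges. Let $\Gamma_{<q}$ and $\Gamma_{\le q}$ be the subgraphs induced on the indicated vertices. Put
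$$N_q=\operatorname{coker}\Bigl(R\to\bigoplus_{e\in D(q)}R/(a_e)\Bigr),$$
and define $\omega_q:H(\Gamma_{<q})\to N_q$ by sending $f$ to the class of $(f(i(e)))_{e\in D(q)}$. A class $f$ extends to $\Gamma_{\le q}$ exactly when $\omega_q(f)=0$. The maps $\omega_q$ commute with flat base change. They are unaffected by rescaling labels by units, or by deleting edges whose labels are units.

\begin{lemma}\label{lem:omega}
A generating family exists if and only if all $\omega_q$ vanish. Every generating family is a basis of $H(\Gamma)$.
\end{lemma}

\begin{proof}
If a class vanishes at $i(e)$ for all $e\in D(p)$, then by coprimality its value at $p$ is a multiple of $\prod_{D(p)}a_e$. By triangularity, a generating family is thus a basis, and the $\tau_p$ with $p<q$ restrict to a basis of $H(\Gamma_{<q})$. All classes on $\Gamma_{<q}$ then extend, so $\omega_q=0$.

Conversely, suppose that all $\omega_q$ vanish. Let $\tau_p$ be zero before $p$ and equal to $\prod_{D(p)}a_e$ at $p$, and extend it one vertex at a time. At a vertex $q$ outside the flow-up of $p$, all the predecessors of $q$ are outside the flow-up as well. By induction we can therefore choose the value zero at $q$.
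\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}]
The kernel of $R\to\bigoplus_{D(q)}R/(a_e)$ is generated by the product of the labels. Thus $N_q$ has a free resolution
$$0\to R\to R\oplus R^{D(q)}\to R^{D(q)}\to N_q\to0 .$$
Let $\fp$ be an associated prime of $N_q$. Since $R$ is Cohen--Macaulay, the Auslander--Buchsbaum formula gives $\operatorname{ht}\fp\le2$. Since $(N_q)_\fp\ne0$, the prime $\fp$ contains two labels of $D(q)$. These are coprime, so $\fp$ has height two and is critical.

A non-zero submodule of $N_q$ stays non-zero at some associated prime of $N_q$. Hence $\omega_q=0$ if and only if $(\omega_q)_\fp=0$ for all critical $\fp$. Now apply Lemma~\ref{lem:omega} over $R$ and over $R_\fp$.
\end{proof}

\begin{lemma}\label{lem:defect}
If $P$ is planar and acyclic, then $\delta(P)\ge0$, with equality if and only if $P$ has a generating family.
\end{lemma}

\begin{proof}
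The snake lemma gives an exact sequence
$$H(P_{<q})\xrightarrow{\ \omega_q\ }N_q\to C(P_{\le q})\to C(P_{<q})\to0 .$$
In degree $k\ge0$ the module $N_q$ has dimension $\max(0,\sigma_q-k-1)$, so $\dim N_q=\binom{\sigma_q}2$. Summing over $q$ gives $\delta(P)=\sum_q\dim\operatorname{im}\omega_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:morse}(b),(c)]
Suppose that the slices are acyclic and $\Gamma$ is perfect. Then $\pi\Gamma$ is perfect, and $\sum\delta(F)=0$ by \eqref{eq:defect}. By Lemma~\ref{lem:defect}, every slice has a generating family. The converse in (b) follows from (a) and Lemma~\ref{lem:omega}.

For (c) it remains to pass from the slices to a generating family of $\Gamma$. The critical primes of $S$ have the form $\fp=\fh^*S$. Generating families of the slices in $\fh^*$ remain such over $S_\fp$, and components with at most one edge trivially have one. So Theorem~\ref{th:ring} applies.
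\end{proof}

Now suppose that the labels lie in a lattice $\Lambda\subset\fg^*$. The $K$-ring of $\Gamma$ is defined by the labels $1-e^{\alpha_e}\in\ZZ[\Lambda]$; see \cite{Ro,GSZ}. For a subgroup $L\subset\Lambda$, let $\Gamma_L$ be the subgraph of edges with $\alpha_e\in L$.

\begin{corollary}\label{cor:integral}
Let $\Gamma$ be an acyclic labelled graph with labels in $\Lambda$.
\begin{enumerate}[(a)]
\item Let $\Bbbk\subset\QQ$ be a subring. Suppose that any two labels in any $D(q)$ are independent modulo every prime number not invertible in $\Bbbk$. Then $\Gamma$ has a generating family over $\SS_\Bbbk(\Lambda\otimes\Bbbk)$ if and only if every slice has one over the reals.
\item The $K$-ring has a generating family over $\ZZ[\Lambda]$ if and only if the planar graph $\Gamma_L$ has one in real cohomology, for every $L$ of rank two such that $\Lambda/L$ has cyclic torsion.
\end{enumerate}
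\end{corollary}

\begin{proof}
For two labels $\alpha,\beta$ of $D(q)$, the quotient of $R$ by the corresponding elements is a polynomial ring over $\Bbbk$ in case (a), and the group ring of $\Lambda/\langle\alpha,\beta\rangle$ in case (b). In both cases the ideal has height two and the quotient has no $\ZZ$-torsion. So no critical prime contains a non-zero integer, and $N_q$ has no $\ZZ$-torsion. The vanishing of $\omega_q$ can thus be tested after tensoring with $\RR$ or $\CC$. With Theorem~\ref{th:morse}(c), this proves (a).

For (b), we test it in the completions of $\CC[\Lambda]$ at the points $t\in\operatorname{Hom}(\Lambda,\CC^*)$. The map $e^\lambda\mapsto t(\lambda)\exp\lambda$ identifies such a completion with the completion of $S\otimes\CC$ at the origin. The label $1-e^{\alpha_e}$ becomes a unit if $t(\alpha_e)\ne1$, and a unit times $\alpha_e$ otherwise. Completion kills no non-zero graded module. So the condition is that each $\Gamma_{\ker t}$ have a generating family over $S$. By Theorem~\ref{th:morse}(c), this is the same condition for the graphs $\Gamma_L$ with $L=\ker t\cap\fh^*$ of rank two. Finite subgroups of $\CC^*$ are cyclic and $\CC^*$ is divisible, so these $L$ are exactly the ones in the statement.
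\end{proof}

When there is a moment map, one can dispense with the slices instead of the shadow.

\begin{proposition}
A one-skeleton with a moment map $\mu$, oriented by $o_\xi$, is perfect if and only if one of its shadows is.
\end{proposition}

\begin{proof}
Only the ``if'' part needs proof. The numbers $b_k$ of a one-skeleton do not depend on $\xi$ \cite[Theorem 2.6]{GZ1}, so neither does perfection of $\Gamma$, of its shadow or of a slice. Fix a slice $F$ in $\fh^*$. Choose $\eta\in\fg$ annihilating $\fh^*$ but no label outside it, and take $\xi$ close to $\eta$. Then $\langle\mu,\eta\rangle$ is constant on $F$, and increases strictly along directed edges with labels outside $\fh^*$.

For $p\in F$, let $\tau_p$ belong to a generating family of $\pi\Gamma$. For $q\in F$, let $n_q$ be the product of the $\pi\alpha_e$ over the edges of $D(q)$ not in $F$. These edges start outside the flow-up of $p$, so $n_q$ divides $\tau_p(q)$. If $e$ is an edge of $F$ joining $q$ and $q'$, then $n_q\equiv n_{q'}\not\equiv0$ modulo $\pi\alpha_e$, by A3 for $\Gamma$ and A1 for $\pi\Gamma$. Thus the maps $q\mapsto\tau_p(q)/n_q$ form a generating family of $\pi F\simeq F$. Apply Theorem~\ref{th:morse}(c).
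\end{proof}

\section{Planar graphs}\label{sec:planar}

McDaniel \cite[Section 4]{Mc} asks for a classification of the acyclic planar one-skeleta which have a generating family. We do not obtain a geometric classification, but there is an explicit algebraic test. It uses path sums of the kind that express Thom classes in \cite{GZ4}.

Let $P$ be planar and acyclic. Choose coordinates in which each $\alpha_e$ is a multiple of $x-\beta_ey$, and put $Q_q(x)=\prod_{e\in D(q)}(x-\beta_e)$. For a directed path $\gamma=(e_1,\dots,e_m)$, set $\beta_\gamma=\beta_{e_m}$ and
$$w(\gamma)=\prod_{j=1}^m\frac{Q_{i(e_j)}(\beta_{e_j})}{Q'_{t(e_j)}(\beta_{e_j})}\ \prod_{j=2}^m\frac1{\beta_{e_j}-\beta_{e_{j-1}}}.$$

\begin{proposition}
$P$ has a generating family if and only if
$$\sum_{\gamma:\,p\to q}w(\gamma)\,\beta_\gamma^{\,k}=0\qquad\text{for all $p,q$ and } 0\le k\le\sigma_q-\sigma_p-2 .$$
\end{proposition}

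\begin{proof}
Set $y=1$. A class of degree $d$ becomes a family of polynomials of degree at most $d$, such that those at the two ends of each edge $e$ agree at $\beta_e$. Ignore the degree bound for the moment. Lagrange interpolation, one vertex at a time, gives a unique such family $t_p$ with $t_p(p)=Q_p$ and $\deg t_p(q)<\sigma_q$ for $q\ne p$. By induction,
$$t_p(q)=Q_q(x)\sum_{\gamma:\,p\to q}\frac{w(\gamma)}{x-\beta_\gamma}\qquad(q\neq p).$$
Expanding at infinity, we see that the stated identities say that $\deg t_p(q)\le\sigma_p$ for all $p,q$. If they hold, the $t_p$ are a generating family, up to scalars.

Conversely, take a generating family, scaled so that $\tau_p(p)=Q_p$. Run through the vertices $q>p$ in order, and subtract from $\tau_p$ the multiple of $\tau_q$ which replaces $\tau_p(q)$ by its remainder modulo $Q_q$. All degrees stay at most $\sigma_p$, and the result is $t_p$.
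\end{proof}

The next lemma is known (see \cite[Corollary 4.0.1]{Mc}). We include the short proof that the defect provides.

\begin{lemma}\label{lem:low}
A connected planar one-skeleton of valence two or three, acyclically oriented with one source and one sink, has a generating family.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:defect} it suffices to show that $\dim C\ge\sum\binom{\sigma_q}2$. We have $\dim C^0=|E|-|V|+1$, which settles valence two. In valence three, counting vertices and edges gives $b_2=|V|/2-1$. Hence $\sum\binom{\sigma_q}{2}=\dim C^0+1$, and we need $C^1\neq0$.

For an oriented edge $e$, let $e',e''$ be the other edges issuing from $i(e)$. Define a non-zero functional on $\fg^*/\RR\alpha_e$ by
$$\ell_e(u)=\frac{\det(\alpha_e,u)}{\det(\alpha_e,\alpha_{e'})\det(\alpha_e,\alpha_{e''})}.$$
The linear relation among three vectors of a plane gives $\ell_e+\ell_{e'}+\ell_{e''}=0$. By A2 and A3, reversing $e$ changes the sign of $\ell_e$. So $\sum_{e\in E}\ell_e((\partial f)(e))=0$ for every $f$ of degree one, and $\partial$ is not onto in that degree.
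\end{proof}

\section{The counterexample}\label{sec:counter}

We first take $n=3$. The graph will consist of one outer block $O$ and a ring of eight octahedra $I_k$, joined by edges that we call \emph{legs}.

For $k\in\ZZ/8$, let $\nu_k=(\cos\frac{k\pi}4,\sin\frac{k\pi}4,1)\in\fg=\RR^3$. Any three of these vectors are independent, and
\begin{equation}\label{eq:rec}
\nu_{k+2}-\nu_{k-1}=c\,(\nu_{k+1}-\nu_k),\qquad c=1+\sqrt2>2 .
\end{equation}
Scale the determinant so that $\det(\nu_{k-1},\nu_k,\nu_{k+1})=1$ for all $k$. Let $P_i\subset\fg^*$ be the annihilator of $\nu_i$, and put
$$\lambda_{ij}=\det(\nu_i,\nu_j,\cdot\,)\in P_i\cap P_j,\qquad x_k=\lambda_{k,k+1},\qquad y_k=\lambda_{k+1,k-1}.$$
Then $(x_k,y_k,x_{k-1})$ is the basis dual to $(\nu_{k-1},\nu_k,\nu_{k+1})$.

\smallskip
\noindent\textbf{The outer block.}
Let $\Delta\subset\fg^*$ be the unit ball of the norm $\sum_k|u(\nu_k)|$. The cones over the faces of this polytope are the cones of the arrangement $\{P_k\}$. So each line $P_i\cap P_j$ contains two vertices, and each edge lies in some $P_i$. For a vertex $v\in P_i\cap P_j$, define $r_v>0$ and $\hat v$ by $\hat v=r_vv=\pm\lambda_{ij}$.

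Near $v$ the norm is $g(u)+|u(\nu_i)|+|u(\nu_j)|$, where $g$ is linear and $g(v)=1$. Let $s,t\in\ker g$ take the values $(0,1)$ and $(1,0)$, respectively, on $(\nu_i,\nu_j)$. The four edges of $\Delta$ at $v$ point along $-v\pm s\in P_i$ and $-v\pm t\in P_j$. Write $w(v,v')$ for the one of these four vectors which points to a neighbour $v'$, and set
$$W(v)=\{-v\pm s,\ -v\pm t,\ -2v\}.$$
These five vectors are pairwise independent. As points, they are the vertices of a pyramid over a parallelogram.

The vertices of $O$ are the pairs $(v,w)$ with $w\in W(v)$. Its edges are:
\begin{itemize}
\item from $(v,w)$ to $(v,w')$, for $w'\ne w$, with label $w'-w$;
\item from $(v,w(v,v'))$ to $(v',w(v',v))$, with label $r_vw(v,v')$.
\end{itemize}
At $(v,-2v)$ there will also be a leg, with label $-2\hat v$.

\smallskip
\noindent\textbf{The inner blocks.}
The vertices of $I_k$ are $\pm x_k,\pm y_k,\pm x_{k-1}$. For $u'\neq\pm u$ there is an edge from $u$ to $u'$, with label $u'-u$. At $u$ there will also be a leg, with label $2u$.

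\smallskip
\noindent\textbf{The legs.}
We join:
\begin{itemize}
\item $\pm x_k\in I_k$ to $\mp x_k\in I_{k+1}$;
\item $\pm y_k\in I_k$ to the vertex $(v,-2v)$ with $\hat v=\pm y_k$;
\item each remaining $(v,-2v)$ to $(-v,2v)$.
\end{itemize}
The result is a connected 5-valent graph $\Gamma$.

\begin{lemma}
$\Gamma$ is a one-skeleton.
\end{lemma}

\begin{proof}
Axiom A1 is clear on $I_k$. On $O$ it holds because the points of $W(v)$ are pairwise independent and no three of them are collinear.

Axiom A2 needs checking only on the edge over an edge $vv'$ of $\Delta$. Say $v\in P_i\cap P_j$ and $v'\in P_i\cap P_k$. Then $w(v,v')=(v'-v)/|v'(\nu_j)|$, so
$$r_vw(v,v')=\frac{r_vr_{v'}}{|\det(\nu_i,\nu_j,\nu_k)|}\,(v'-v),$$
which is antisymmetric in $v,v'$.

We check A3 for each type of edge. Along $(v,w)(v,w')$ we have $r_vw\equiv r_vw'$ and $w''-w\equiv w''-w'$. Along an edge $uu'$ of $I_k$, the labels are matched by the linear map which exchanges $u$ and $u'$ and fixes the third axis. Along a leg parallel to $P_i\cap P_j$, the other four labels at either end take the values $(\pm1,0),(0,\pm1)$ on $(\nu_i,\nu_j)$.

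Along the edge over $vv'\subset P_i$, we must match the four remaining elements of $W(v)$ with those of $W(v')$, modulo $v'-v$. At each end, two of them lie in $P_i$, and both are congruent to $-2v\equiv-2v'$. The other two are parallel to the two facets containing $vv'$, and take the values $\pm1$ on $\nu_i$. These properties determine them modulo $v'-v$.
\end{proof}

Going through the pairs of labels at a vertex gives the complete list of slices:
\begin{enumerate}[(i)]
\item the triangular faces of the $I_k$;
\item complete graphs on three or four vertices $(v,w)$, where $w$ runs over the points of $W(v)$ in an affine plane missing the origin;
\item the boundaries of the facets of $\Delta$, with each corner replaced by an edge;
\item for each $i$, a 3-valent slice $F_i$ in the plane $P_i$.
\end{enumerate}
The slice $F_i$ consists of the $(v,w)$ with $v,w\in P_i$, together with three quadrilaterals, one in each of $I_{i-1},I_i,I_{i+1}$. Put
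$$a=x_i,\qquad b=-x_{i-1},\qquad a'=a+cb,\qquad b'=b+ca .$$
By \eqref{eq:rec}, $y_{i-1}=a'$ and $y_{i+1}=-b'$. So the quadrilaterals have vertices $\{\pm b,\pm a'\}$, $\{\pm a,\pm b\}$ and $\{\pm a,\pm b'\}$, respectively. The middle one is joined to the other two by legs, and these two are joined to $O$ at $\pm a'$ and $\pm b'$.

\begin{lemma}\label{lem:source}
For every polarizing $\xi$, the graph $\Gamma$ and each of its slices have exactly one source and one sink.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $-\xi$, it suffices to count sources. Cases (i) and (ii) are clear. A vertex $u$ of an inner block is never a source of $F_i$ or of $\Gamma$, because the labels $2u$, $u'-u$, $-u'-u$ add up to zero.

In $\Gamma$, or in a slice of type (iii) or (iv), the vertex $(v,w)$ is a source exactly when all the elements of $W(v)$ that occur are positive on $\xi$, and $w$ is the smallest of them. Since $-2v=(-v+s)+(-v-s)$, the first condition says that $v$ minimizes $\xi$ on $\Delta$, on the facet, or on $\Delta\cap P_i$, respectively. This determines $v$, and then $w$.
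\end{proof}

\begin{lemma}\label{lem:moment}
Every slice has a moment map.
\end{lemma}

\begin{proof}
Type (i) is clear. Let $\mu_0(v,w)=v+\varepsilon w$ on $O$, with $\varepsilon>0$ small, and let $\mu_0=0$ on the inner blocks. Along each edge with an endpoint in $O$, the increment of $\mu_0$ is a positive multiple of the label. Along the other edges it is zero. This settles types (ii) and (iii).

For $F_i$ it suffices to find a degree one class $f\in H(F_i)$ whose increments are positive multiples of the labels on the edges not meeting $O$. Then $f+N\mu_0$ is a moment map for large $N$.

Choose $\rho$ with $1<\rho<c/2$. On a quadrilateral $\{\pm u,\pm u'\}$ put
$$f(\pm u)=\pm(\rho u+qu'),\qquad f(\pm u')=\pm(\rho u'+qu),$$
with $q=1$ for $(u,u')=(a,b)$, and $q=-1$ for $(a,b')$ and $(b,a')$. The increment from $u$ to $\pm u'$ is $(\rho\mp q)(\pm u'-u)$, as required. Along the leg from $a\in I_i$ to $-a\in I_{i+1}$ it is
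$$-(\rho a-b')-(\rho a+b)=(c-2\rho)\,a,$$
again as required. The other three legs between the quadrilaterals are symmetric to this one.

It remains to extend $f$ over $O$. Orient $P_i$ by $(a,b)$. For a vertex $v$ of the polygon $\Delta\cap P_i$, let $-v\pm s_v$ be the two edge vectors in $W(v)\cap P_i$, with $(v,s_v)$ positively oriented. If $v'$ follows $v$ in the positive sense, then $s_v\equiv v\equiv v'\equiv-s_{v'}$ modulo $v'-v$. Hence $f(v,w)=\rho_vv+q_vs_v$ satisfies the congruences inside $O$ provided that
\begin{equation}\label{eq:close}
\rho_{v'}-\rho_v=q_v+q_{v'}\qquad\text{for all consecutive } v,v'.
\end{equation}
We have $|a(\nu_{i+2})|=|b(\nu_{i-2})|=1$, and the pairs $(b',-a)$ and $(a',b)$ are positively oriented. So, modulo $v$, we have $s_v\equiv\mp a$ if $\hat v=\pm b'$, and $s_v\equiv\pm b$ if $\hat v=\pm a'$. The congruences along the legs at $O$ therefore hold if we take $q_v=1$ for $\hat v=\pm b'$, $q_v=-1$ for $\hat v=\pm a'$, and $q_v=0$ otherwise. Since $\sum q_v=0$, the system \eqref{eq:close} has a solution.
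\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
For $n=3$, parts (a) and (b) follow from Lemmas~\ref{lem:source}, \ref{lem:moment} and \ref{lem:low}.

For (c), direct the legs between $I_k$ and $I_{k+1}$ from the former to the latter. Let $z\in\bigoplus_eS/(\alpha_e)$ be equal to $(-1)^k$ on these two legs, for each $k\in\ZZ/8$, and to zero on all other edges. The edges on which $z$ vanishes form a connected spanning subgraph. So $z$ is not of the form $\partial f$ with $f$ of degree zero, and its class in $C(\Gamma)$ is non-zero.

Given $u\in\fg^*$, define $f$ to be zero on $O$ and equal to $(-1)^{k+1}u(\nu_k)\,y_k$ on $I_k$. Then $\partial f$ vanishes inside the blocks and on the legs meeting $O$. On a leg from $I_k$ to $I_{k+1}$ it equals
$$(-1)^k\bigl(u(\nu_k)\,y_k+u(\nu_{k+1})\,y_{k+1}\bigr).$$
This form agrees with $(-1)^ku$ on $\nu_k$ and $\nu_{k+1}$, hence modulo $x_k$. Thus $uz=\partial f$ for every $u\in\fg^*$. By Corollary~\ref{cor:socle}, $H(\Gamma)$ is not free.

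For $n>3$, take the product of $\Gamma$ with $n-3$ single edges, labelled by new independent vectors. The slices are copies of the old ones and squares, so (a) and (b) persist. The pull-back of $z$ is still non-zero in the cokernel, and is still annihilated by the three original coordinates.
\end{proof}

\begin{remark*}
By Theorem~\ref{th:morse}, this graph has no acyclic orientation $o_\xi$ and no perfect shadow. It is not 3-independent. We do not know whether a 3-independent one-skeleton can have the properties in Theorem~\ref{th:counter}.
\end{remark*}

\end{document}
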